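# Two samples with the same ranks: a short proof of local asymptotic normality for Gaussian copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoff, Niu and Wellner proved that the rank likelihood of a smooth Gaussian copula model is locally asymptotically normal, with the information of the normal model with unknown marginal variances. We give a short, self-contained proof. Instead of reconstructing the data from their ranks, we draw a second sample with the same ranks and compare the two. The proof uses no normal scores, no estimates for normal order statistics, and no truncation or uniform integrability argument.

## 1. The theorem

Let $\{C(\vartheta):\vartheta\in\Theta\subset\mathbb R^d\}$ be a family of positive definite $p\times p$ correlation matrices. Fix $\theta\in\Theta$ and write $C=C(\theta)$. Let $X_1,\dots,X_n$ be i.i.d. with continuous margins $F_1,\dots,F_p$ and the Gaussian copula with correlation $C$. Then the matrix $Y$ with entries
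$$Y_{ij}=\Phi^{-1}(F_j(X_{ij}))$$
has i.i.d. rows $Y_i\sim N_p(0,C)$, which we treat as column vectors.

Let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. Almost surely, $R=(R_{ij})$ is also the rank matrix of $Y$. The *rank likelihood* $\pi_{n,\vartheta}(r)=P_\vartheta(R=r)$ therefore does not depend on the margins.

The normal model with unknown marginal precisions $\psi\in(0,\infty)^p$ is
$$N_p(0,\Sigma(\vartheta,\psi)),\qquad \Sigma(\vartheta,\psi)_{jk}=C(\vartheta)_{jk}/\sqrt{\psi_j\psi_k}.$$
Write $\dot l_\theta,\dot l_\psi$ for its scores at $(\theta,\mathbf 1)$, and $I_{\theta\theta},I_{\theta\psi},I_{\psi\theta},I_{\psi\psi}$ for the blocks of its information matrix. The efficient score for $\theta$ in this model and its covariance matrix are
$$l^*=\dot l_\theta-I_{\theta\psi}I_{\psi\psi}^{-1}\dot l_\psi,\qquad I_{\theta\theta\cdot\psi}=I_{\theta\theta}-I_{\theta\psi}I_{\psi\psi}^{-1}I_{\psi\theta}.$$
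Rescaling the coordinates shows that any other value of $\psi$ gives the same matrix $I_{\theta\theta\cdot\psi}$.

**Theorem.** *Suppose that $C(\cdot)$ is differentiable at $\theta$. Let $s_n\to s$, with $\theta_n=\theta+s_n/\sqrt n\in\Theta$, and put $\sigma^2=s^TI_{\theta\theta\cdot\psi}\,s$. Then*
$$\lambda_n:=\log\frac{\pi_{n,\theta_n}(R)}{\pi_{n,\theta}(R)}=\frac1{\sqrt n}\sum_{i=1}^n s^Tl^*(Y_i)-\frac{\sigma^2}2+o_P(1).$$
*In particular, $\lambda_n$ converges in distribution to $N(-\sigma^2/2,\sigma^2)$.*

This contains the main result of Hoff, Niu and Wellner [1, Theorem 4.1], which is stated for twice differentiable $C(\cdot)$, absolutely continuous margins and $s_n=s$.

## 2. Previous work and what is new

**The known proof.** The proof in [1] follows the approach of Bickel and Ritov [2]. It replaces $Y_{ij}$ by the normal score $\Phi^{-1}(R_{ij}/(n+1))$ and has three parts.

1. For symmetric $A$ with $\operatorname{diag}(AC)=0$, the replacement changes $\sum_iY_i^TAY_i$ by $o_P(\sqrt n)$. The error has a linear and a quadratic part. The quadratic part is controlled by a limit theorem of de Wet and Venter [3] for the squared distance between normal order statistics and normal quantiles.
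2. An explicit calculation of information matrices shows that the efficient score is a quadratic form of this kind.
3. A truncation argument transfers the approximation to the rank likelihood. It uses uniform integrability of likelihood ratios [4].

Later bounds for empirical Wasserstein distances [5] could take the place of [3], but this route still needs a quantitative estimate for normal order statistics.

**Related results.** Klaassen and Wellner [6] had shown that normal margins are least favourable in the bivariate case. Segers, van den Akker and Werker [7] computed the semiparametric efficient score for structured models and constructed an efficient rank-based estimator, again from normal scores. For general theory on local asymptotic normality under reduction of the data, see [8, 9, 10]. I know of no earlier proof of the theorem simpler than that of [1].

**What is new.** The contribution is the proof. We compare $Y$ with a conditionally independent copy given $R$, and use this comparison twice.

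- In place of part 1, the symmetry of the pair leaves only a linear term. **There is no quadratic remainder**, so nothing has to replace [3]. The linear term is an integral of random walk increments, which we bound using the variance of a binomial variable.
- Part 3 reduces to the identity $|a-b|=a+b-2\min(a,b)$ and Fatou's lemma.

Part 2 is shortened to one differentiation.

**What is borrowed.** From [1] I keep the normal submodel, the condition $\operatorname{diag}(AC)=0$, and the observation that this condition decouples $(AY_i)_j$ from $Y_{ij}$. Its interpretation as orthogonality to nuisance scores appears in [7, Lemma 2.7]. Conditional resampling is a standard symmetrization device. The random walk below is a partial sum process of induced order statistics, as in [11]. The use of the minimum comes from the usual proof of Scheffé's lemma.

Besides the central limit theorem, Slutsky's lemma and elementary properties of normal vectors, we use two textbook facts. Here $\Rightarrow$ denotes convergence in distribution.

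- *Fatou's lemma.* If $V_n\ge0$ and $V_n\Rightarrow V$, then $\liminf EV_n\ge EV$.
- *The maximal inequality.* A nonnegative martingale started at $1$ ever reaches the level $c>0$ with probability at most $1/c$.

## 3. Proof

Given $R$, draw $Y'$ from the conditional law of $Y$ given $R$, conditionally independently of $Y$. Then $Y$ and $Y'$ have the same ranks, and $(Y,Y')$ has the same law as $(Y',Y)$. For integrable $f(Y)$ we have $E[f(Y')\mid Y]=E[f(Y)\mid R]$, so
$$E\big|f(Y)-E[f(Y)\mid R]\big|\le E|f(Y)-f(Y')|.\tag{1}$$

### Step 1. The two samples give nearly the same quadratic form

**Lemma.** *Let $A$ be symmetric with $\operatorname{diag}(AC)=0$, and let $T(Y)=\sum_iY_i^TAY_i$. Then*
$$E|T(Y)-T(Y')|=O(n^{1/4}).$$

*Proof.* Since $A$ is symmetric,
$$T(Y)-T(Y')=\sum_i(Y_i-Y_i')^TAY_i-\sum_i(Y_i'-Y_i)^TAY_i'.$$
Swapping $Y$ and $Y'$ interchanges the two sums, so they have the same law. It therefore suffices to bound $E\big|\sum_i(Y_{ij}-Y'_{ij})(AY_i)_j\big|$ for each fixed $j$.

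We have $\operatorname{Cov}((AY_i)_j,Y_{ij})=(AC)_{jj}=0$. Hence, unless $(AY_i)_j$ vanishes identically, it equals $\tau W_i$, where $\tau$ is a constant and $W_1,\dots,W_n$ are i.i.d. $N(0,1)$ and independent of column $j$ of $Y$. Conditionally on that column,
$$S_k=\sum_{i:\,R_{ij}\le k}W_i,\qquad 0\le k\le n,$$
is a random walk with standard normal steps.

Let $N(x)$ and $N'(x)$ count the entries that are at most $x$ in column $j$ of $Y$ and of $Y'$, respectively. The two columns have the same ranks, and $y-y'=\int(1\{y'\le x\}-1\{y\le x\})\,dx$. Therefore
$$\sum_i(Y_{ij}-Y'_{ij})W_i=\int_{\mathbb R}\big(S_{N'(x)}-S_{N(x)}\big)\,dx.\tag{2}$$

Fix $x$. The counts $N=N(x)$ and $N'=N'(x)$ have the same binomial law, with variance $v=n\Phi(x)(1-\Phi(x))$. Thus $E|N'-N|\le2\sqrt v$. Because $N'$ may depend on the walk, we use a pathwise bound: for any $b>0$,
$$|S_{N'}-S_N|\le b|N'-N|+M,\qquad M=\max_{0\le k\le n}\big(|S_k-S_N|-b|k-N|\big).$$

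For a walk $(Z_m)$ with standard normal steps and $Z_0=0$, the process $e^{2b(Z_m-bm)}$ is a martingale. By the maximal inequality, the nonnegative variable $\max_m(Z_m-bm)$ exceeds $u$ with probability at most $e^{-2bu}$. Its mean is therefore at most $1/(2b)$. Conditionally on column $j$ of $Y$, the index $N$ is fixed, and $M$ is the largest of four such variables (two signs, and two directions from $N$). Hence $EM\le2/b$.

Taking $b=v^{-1/4}$ gives
$$E|S_{N'}-S_N|\le2b\sqrt v+2/b=4n^{1/4}\big[\Phi(x)(1-\Phi(x))\big]^{1/4}.$$
The right side is integrable in $x$, so (2) proves the lemma. ∎

### Step 2. The two samples give nearly the same normal likelihood ratio

For any symmetric $A$, differentiating a normal expectation under the integral sign gives
$$\operatorname{Cov}\big(Y_1^TAY_1,\ \dot l_{\psi_j}(Y_1)\big)=\frac{\partial}{\partial\psi_j}\sum_{k,m}\frac{A_{km}C_{km}}{\sqrt{\psi_k\psi_m}}\,\bigg|_{\psi=\mathbf 1}=-(AC)_{jj}.\tag{3}$$
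In particular, $\operatorname{Cov}(Y_{1k}^2,\dot l_{\psi_j})=-\delta_{jk}$. So the $\dot l_{\psi_j}$ are linearly independent, and $I_{\psi\psi}$ is indeed invertible.

Put $t=-I_{\psi\psi}^{-1}I_{\psi\theta}s$ and, for large $n$,
$$\Sigma_n=\Sigma(\theta_n,\mathbf 1+t/\sqrt n),\qquad A_n=\tfrac12\sqrt n\,(C^{-1}-\Sigma_n^{-1}).$$
By differentiability, $A_n$ converges to a symmetric matrix $A$, and the score in the direction $(s,t)$ is $y^TAy-\operatorname{tr}(AC)$. By the choice of $t$, this score is $s^Tl^*(y)$, which is uncorrelated with $\dot l_\psi$. Thus (3) gives $\operatorname{diag}(AC)=0$, and consequently
$$s^Tl^*(y)=y^TAy,\qquad \sigma^2=\operatorname{Var}(Y_1^TAY_1)=2\operatorname{tr}\big((AC)^2\big).$$

The log likelihood ratio of $N_p(0,\Sigma_n)^{\otimes n}$ to $N_p(0,C)^{\otimes n}$ is
$$\begin{aligned}
\Lambda_n(Y)&=\frac1{\sqrt n}\sum_iY_i^TA_nY_i+\frac n2\log\det\Big(\mathrm{Id}-\frac{2A_nC}{\sqrt n}\Big)\\
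&=\frac1{\sqrt n}\sum_i\big(Y_i^TA_nY_i-\operatorname{tr}(A_nC)\big)-\operatorname{tr}\big((A_nC)^2\big)+o(1)\\
&=\frac{T(Y)}{\sqrt n}-\frac{\sigma^2}2+o_P(1).
\end{aligned}\tag{4}$$
The second line uses $\log\det(\mathrm{Id}-H)=-\operatorname{tr}H-\frac12\operatorname{tr}(H^2)+O(\|H\|^3)$. The third uses $A_n\to A$ and $n^{-1/2}\sum_i(Y_iY_i^T-C)=O_P(1)$.

Expansion (4) also holds for $Y'$, which has the same law as $Y$. The central limit theorem and the Lemma now give
$$\Lambda_n(Y)\Rightarrow G\sim N(-\sigma^2/2,\sigma^2),\qquad \Lambda_n(Y)-\Lambda_n(Y')=o_P(1).\tag{5}$$

### Step 3. Passing to the rank likelihood

Let $L_n=e^{\Lambda_n(Y)}$ and $L_n'=e^{\Lambda_n(Y')}$. Both have mean $1$. The law $N_p(0,\Sigma_n)$ has the Gaussian copula with correlation $C(\theta_n)$, so $E[L_n1\{R=r\}]=\pi_{n,\theta_n}(r)$. In other words, $e^{\lambda_n}=E[L_n\mid R]$. By (1),
$$E|L_n-e^{\lambda_n}|\le E|L_n-L_n'|=2-2E\min(L_n,L_n').\tag{6}$$

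By (5), $\min(L_n,L_n')\Rightarrow e^G$. Since $Ee^G=1$, Fatou's lemma shows that the right side of (6) tends to $0$. Also $1/L_n=O_P(1)$, so $e^{\lambda_n}/L_n\to1$ in probability. Thus $\lambda_n=\Lambda_n(Y)+o_P(1)$, and (4) proves the theorem. ∎

## 4. Consequences

None of the following is needed for the proof.

**A rank-measurable central sequence.** Put $\Delta_n=n^{-1/2}\sum_il^*(Y_i)$. Applying (1) and the Lemma to each coordinate gives
$$E\big\|\Delta_n-E[\Delta_n\mid R]\big\|=O(n^{-1/4}).$$
So the expansion in the theorem also holds with the rank statistic $E[\Delta_n\mid R]$ in place of $\Delta_n$.

**The general transfer theorem [1, Theorem 2.1].** Consider any copula model. Suppose that a parametric log likelihood ratio satisfies $\Lambda_n(Y)\Rightarrow N(-\sigma^2/2,\sigma^2)$, and that $\Lambda_n(Y)=f_n(R)+o_P(1)$ for some functions $f_n$. Then also $\Lambda_n(Y')=f_n(R)+o_P(1)$. Hence (5) holds, and Step 3 gives $\lambda_n=\Lambda_n(Y)+o_P(1)$.

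This remains true if the alternative has a singular part. In that case $EL_n\le1$, the equality in (6) becomes "$\le$", and $e^{\lambda_n}-E[L_n\mid R]$ is nonnegative with mean at most $1-EL_n$. This mean tends to $0$ by Fatou's lemma.

**Equal variances [1, Corollary 4.2].** Let $B=C^{-1}$, and let $\dot C$ be the derivative of $C(\cdot)$ at $\theta$ in the direction $s$. Suppose that all diagonal entries of $B\dot C$ equal $h$. The score in the direction $(s,h\mathbf 1)$ has matrix $A=\frac12(B\dot CB-hB)$, for which $\operatorname{diag}(AC)=0$. By (3), this score is uncorrelated with $\dot l_\psi$, so $t=h\mathbf 1$. Thus $\sigma^2$ is also the efficient information, in the direction $s$, of the normal model with one common unknown precision.
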